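\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathord{\restriction}}

\title{A Short Proof That Every Coseparable Group\\ May Be Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mekler and Shelah proved that, once $2^{\aleph_0}$ Cohen reals have been
added, a reduced torsion-free abelian group $A$ smaller than the
continuum is free provided that $\Ext(A,\Z)$ is torsion-free. We prove
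this by writing down an embedding of $A$ in a free group. Its
coordinates record how one homomorphism changes when one value of the
generic function is changed. We then derive the consistency, with or
without weak CH, of the statement that all coseparable groups are free.
A strongly compact cardinal suffices for this.
\end{abstract}

\section{Introduction}

Coseparability is one of the properties of free abelian groups whose
strength depends on the ambient set theory. (All groups in this paper
are abelian.) Recall that a group is {\em $\kappa$-free} when its
subgroups of cardinality below $\kappa$ are all free. An $\aleph_1$-free
group $A$ is called {\em coseparable} when each subgroup with finitely
generated quotient contains a direct summand of $A$ with finitely
generated quotient. Whitehead groups have this property, and under CH so
does a non-free group constructed by Chase. For this background see
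\cite[Chapter XII]{EM}.

Mekler and Shelah \cite{MS} showed that Cohen reals remove such
examples. After $\kappa$ of them are added, the coseparable groups of
cardinality below $\kappa$ are free. Starting from a supercompact
cardinal they obtained models in which all coseparable groups are free,
one with $2^{\aleph_0}=2^{\aleph_1}$ and one with weak CH, that is,
$2^{\aleph_0}<2^{\aleph_1}$. Their proof is an induction on cardinality.
It uses singular compactness to reach a regular cardinal, filters the
group, and distinguishes cases according to which quotients occur
stationarily often. One case needs a weak diamond argument and another
needs two arguments about $p$-adic completions. Shelah and Str\"ungmann
\cite[Section 3]{SS} adapted that proof to treat one prime at a time,
and the statement of our Lemma~\ref{main} is essentially theirs. For
Whitehead groups, the effect of Cohen reals has been studied again by
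Bergfalk, Lambie-Hanson and \v{S}aroch \cite{BLS} and by Unger and Wei
\cite{UW}, in connection with the condensed Whitehead theorem of Clausen
and Scholze. Their arguments also use filtrations.

Here the induction and all its cases are replaced by one observation.
Take a name for a homomorphism $A\to\Z$, and let $d_i$ be the change in
its interpretation when the generic function is altered at the single
place $i$. The value of the homomorphism at a given $a\in A$ is decided
by a finite condition, so $d_i(a)=0$ for all but finitely many $i$.
Hence the $d_i$ together map $A$ into a free group. For a suitable name
the kernel can be read off at once.

The name we use, for a lifting of a generic homomorphism to $\Z/p\Z$,
comes from \cite{MS}. Subtracting two liftings is also familiar from
weak diamond arguments such as \cite[Theorem 9]{MS}. The step we have not
found in earlier work is to take the differences at all places at once
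and use them as the coordinates of an embedding. The passage to groups
of arbitrary size follows known lines, and we prove it in full in
Section~\ref{compact}. The paper \cite{MS} also shows that large
cardinals are needed, estimates the rank of $\Ext$, and gives a model
with continuum $\aleph_2$. We do not revisit those separate results.

For a prime $p$, write $\Ext_p(A,\Z)$ for the $p$-primary part of
$\Ext(A,\Z)$. A {\em lifting} of a homomorphism $h\colon A\to\Z/p\Z$ is
a homomorphism $A\to\Z$ whose reduction modulo $p$ is $h$. By the exact
sequence
\[
\Hom(A,\Z)\longrightarrow\Hom(A,\Z/p\Z)\longrightarrow\Ext(A,\Z)
\stackrel{p}{\longrightarrow}\Ext(A,\Z),
\]
we have $\Ext_p(A,\Z)=0$ exactly when every such $h$ has a lifting. A
group $K$ is {\em $p$-divisible} if $pK=K$, and a group is {\em reduced}
if it has no non-zero divisible subgroup. We will often use that
subgroups of free groups are free. We also need three elementary facts.

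\begin{proposition}\label{facts}
Let $A$ be a group and $p$ a prime.
\begin{enumerate}
\item If $A$ is coseparable, then $\Ext_p(A,\Z)=0$.
\item If $\Ext_p(A,\Z)=0$ and $B$ is pure in $A$, then $\Ext_p(B,\Z)=0$.
\item If $A=F\oplus K$ with $F$ free and $K$ $p$-divisible, then $K$ is
the intersection of the kernels of all homomorphisms $A\to\Z$. If $A$ is
also $\aleph_1$-free, then $K=0$.
\end{enumerate}
\end{proposition}

\proof (1) Given $h\colon A\to\Z/p\Z$, write $A=C\oplus F$ with
$C\subseteq\ker h$ and $F$ finitely generated, hence free. Lift $h$ on
$F$ and extend by $0$ on $C$.

(2) The vector space $B/pB$ embeds in $A/pA$, so a homomorphism
$B\to\Z/p\Z$ extends to $A$. Lift the extension and restrict to $B$.

(3) Homomorphisms to $\Z$ vanish on $K$ and separate the points of $F$.
A non-zero element of $K$ would lie in a countable $p$-divisible
subgroup, which is not free. \fin

\section{Proofs}

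To {\em add $\kappa$ Cohen reals} is to force with
$\Fn(\kappa,2,\omega)$, the poset of finite partial functions from
$\kappa$ to $2$. We identify a generic filter with its union
$g\colon\kappa\to2$, and write $\tau[g]$ for the interpretation of a
name $\tau$. Everything rests on the following lemma.

\begin{lemma}\label{main}
Add $\kappa$ Cohen reals, where $\kappa$ is uncountable. In the
extension, let $p$ be a prime and $A$ a group with $|A|<\kappa$ and
$\Ext_p(A,\Z)=0$. Then $A$ is the direct sum of a free group and a
$p$-divisible group.
\end{lemma}

We draw the consequences first and prove the lemma at the end of the
section.

\begin{theorem}\label{small}
Add $\kappa$ Cohen reals, where $\kappa$ is uncountable. In the
extension, the following hold for every non-free group $A$ with
$|A|<\kappa$.
\begin{enumerate}
\item If $A$ is reduced, then $\Ext_p(A,\Z)\neq0$ for some prime $p$.
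\item If $A$ is $\aleph_1$-free, then $\Ext_p(A,\Z)\neq0$ for every
prime $p$.
\end{enumerate}
In particular, all coseparable groups of cardinality below $\kappa$ are
free.
\end{theorem}

\proof If $\Ext_p(A,\Z)=0$, Lemma~\ref{main} gives $A=F\oplus K$ with
$F$ free and $K$ $p$-divisible, and $K\neq0$ as $A$ is not free. By
Proposition~\ref{facts}(3), $A$ is then not $\aleph_1$-free, and $K$
does not depend on $p$. So if $\Ext_p(A,\Z)=0$ for all $p$, then $K$ is
divisible and $A$ is not reduced. The last sentence follows from (2) and
Proposition~\ref{facts}(1). \fin

When $\kappa=2^{\aleph_0}$, or more generally
$\kappa=\kappa^{\aleph_0}$, the continuum of the extension is $\kappa$.
The theorem then covers all groups smaller than the continuum.

\begin{theorem}\label{all}
Let $\kappa$ be strongly compact and add $\lambda\geq\kappa$ Cohen
reals. Then {\rm(1)} and {\rm(2)} of Theorem~\ref{small} hold for
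non-free groups of every cardinality, and all coseparable groups are
free.
\end{theorem}

\proof Suppose that $A$ is reduced and $\Ext_p(A,\Z)=0$ for all $p$, or
that $A$ is $\aleph_1$-free and $\Ext_p(A,\Z)=0$ for some $p$. By
Proposition~\ref{facts}(2), either hypothesis passes to pure subgroups.
Each subgroup of cardinality below $\kappa$ lies in a pure one of
cardinality below $\kappa$, which is free by Theorem~\ref{small}. Thus
$A$ is $\kappa$-free, and Theorem~\ref{free} below shows that it is
free. \fin

\begin{corollary}
Each of $2^{\aleph_0}=2^{\aleph_1}$ and $2^{\aleph_0}<2^{\aleph_1}$ is
consistent, relative to ZFC, with all coseparable groups of cardinality
$\aleph_1$ being free. Relative to a strongly compact cardinal, and so
relative to a supercompact one, each is consistent with all coseparable
groups being free.
\end{corollary}

\proof Let $\kappa$ be $\aleph_2$ for the first assertion and strongly
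compact for the second. By Theorems~\ref{small} and~\ref{all}, adding
any number $\lambda\geq\kappa$ of Cohen reals gives the statement about
groups. By the usual count of names, it also makes $2^{\aleph_0}$ and
$2^{\aleph_1}$ equal to the ground model values of $\lambda^{\aleph_0}$
and $\lambda^{\aleph_1}$. For $\lambda=2^\kappa$ these values are both
$\lambda$. For a strong limit $\lambda>\kappa$ of cofinality $\omega_1$
we have $\lambda^{\aleph_0}=\lambda<\lambda^{\aleph_1}$, by K\"onig's
theorem. \fin

\proof (of Lemma~\ref{main}) Let $V[g]$ be the extension, and take the
underlying set of $A$ to be an ordinal below $\kappa$. By the c.c.c.,
$A\in V[g\rest S]$ for some $S\subseteq\kappa$ in $V$ with $|S|<\kappa$.
Since $V[g]$ arises from $V[g\rest S]$ by adding $\kappa$ Cohen reals,
we may assume that $A\in V$.

In $V$, choose a basis of the vector space $A/pA$, indexed by some
$\mu<\kappa$, and let $c_i\colon A\to\Z/p\Z$ $(i<\mu)$ be the coordinate
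maps. Each $a\in A$ has only finitely many non-zero coordinates, so
\[
h_g=\sum_{i<\mu}g(i)\,c_i
\]
is a homomorphism $A\to\Z/p\Z$. By hypothesis it has a lifting in
$V[g]$. Fix a name $\tilde f$ and a condition $q_0\subseteq g$ forcing
that $\tilde f$ is a lifting of $h_{\tilde g}$, where $\tilde g$ names
the generic function.

Let $g_i$ be the function which differs from $g$ exactly at $i$. It is
the image of $g$ under an automorphism of the poset lying in $V$, so it
is generic and $V[g_i]=V[g]$. If $i\in\mu\setminus\dom q_0$, then
$q_0\subseteq g_i$, and therefore
\[
d_i=\tilde f[g_i]-\tilde f[g]
\qquad\text{is a lifting of}\qquad h_{g_i}-h_g=\pm c_i .
\]
For the finitely many remaining $i<\mu$, let $d_i$ be any lifting of
$c_i$ in $V[g]$. The sequence $(d_i\colon i<\mu)$ belongs to $V[g]$,
since all but finitely many of its terms are computed from $\tilde f$
and $g$.

Given $a\in A$, choose a condition $q$ with $q_0\subseteq q\subseteq g$
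which decides $\tilde f(a)$. If $i\in\mu\setminus\dom q$, then
$q\subseteq g_i$ as well, so $d_i(a)=0$. As $q$ is finite, the formula
$d(a)=(d_i(a)\colon i<\mu)$ defines a homomorphism
\[
d\colon A\longrightarrow\bigoplus_{i<\mu}\Z .
\]
Its image is free, so $A=F\oplus\ker d$ with $F$ free. Finally, let
$a\in\ker d$. Reducing modulo $p$ gives $c_i(a)=0$ for all $i$, so
$a=pb$ for some $b\in A$. Then $p\,d(b)=0$, whence $b\in\ker d$. Thus
$\ker d$ is $p$-divisible. \fin

\section{When $\kappa$-free implies free}\label{compact}

It remains to supply the compactness theorem used for
Theorem~\ref{all}. For a supercompact cardinal $\kappa$ and $\kappa$
Cohen reals it is due to Shelah (see \cite{BD}), and we use the same
lifting of an elementary embedding as \cite[Theorem 19]{MS}. Because we
obtained weak CH from the cofinality of $\lambda$, we need not also add
Cohen subsets of $\omega_1$, as is done there. So it is enough to know
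that c.c.c.\ forcing cannot make a group free. This is
\cite[Lemma 6.2]{BLS}; see also \cite[Lemma 17]{MS}. We prove it by the
closure argument which Kaplansky used for projective modules \cite{Kap}.

\begin{lemma}\label{ccc}
Let $W'$ be a c.c.c.\ forcing extension of $W$. A group $A\in W$ which
is free in $W'$ is free in $W$.
\end{lemma}

\proof By Pontryagin's criterion (see \cite[Chapter IV]{EM}), a
countable torsion-free group is free if and only if each finite subset
lies in a finitely generated pure subgroup. This condition is absolute,
so the lemma holds for groups which are countable in $W$.

In general, let $(e_i\colon i<\theta)$ be a basis of $A$ in $W'$. By the
c.c.c., $W$ contains sequences $(T_i\colon i<\theta)$ and
$(S_a\colon a\in A)$ of countable subsets of $A$ and of $\theta$,
respectively, such that
\[
e_i\in T_i\qquad\text{and}\qquad a\in\langle e_i\colon i\in S_a\rangle .
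\]
Working in $W$, call $J\subseteq\theta$ {\em closed} if $S_a\subseteq J$
whenever $i\in J$ and $a\in T_i$. For closed $J$, the subgroup
$A(J)\in W$ generated by $\bigcup_{i\in J}T_i$ equals
$\langle e_i\colon i\in J\rangle$. Unions of closed sets are closed, and
each $i<\theta$ lies in a countable closed set $J_i$. So the groups
$A_\alpha=A(\bigcup_{i<\alpha}J_i)$, for $\alpha\leq\theta$, form a
continuous chain in $W$ from $0$ to $A$. Each quotient
$A_{\alpha+1}/A_\alpha$ is countable in $W$ and free in $W'$, hence free
in $W$. Therefore, in $W$, the group
$A\cong\bigoplus_{\alpha<\theta}A_{\alpha+1}/A_\alpha$ is free. \fin

We use the standard embedding property of a strongly compact cardinal
$\kappa$ \cite[Theorem 22.17]{Kan}. For every $\theta\geq\kappa$ there
are an elementary embedding $j\colon V\to M$ into a transitive class,
with critical point $\kappa$, and a set $D\in M$ such that
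$j''\theta\subseteq D\subseteq j(\theta)$ and $M\models|D|<j(\kappa)$.

\begin{theorem}\label{free}
Let $\kappa$ be strongly compact and add $\lambda$ Cohen reals, for any
$\lambda$. In the extension, all $\kappa$-free groups are free.
\end{theorem}

\proof Let $A$ be $\kappa$-free in the extension $V[g]$. We may suppose
that its underlying set is a cardinal $\theta\geq\kappa$. Take $j$, $M$
and $D$ as above. Force over $V[g]$ with
$\Fn(j(\lambda)\setminus j''\lambda,2,\omega)$ to extend the function
$j(i)\mapsto g(i)$ to a function $g^*\colon j(\lambda)\to2$. Then
$V[g^*]$ is a c.c.c.\ extension of $V[g]$. By the product lemma, $g^*$
is generic for $\Fn(j(\lambda),2,\omega)$ over $V$, and hence over $M$.
Since conditions are finite, $q\subseteq g$ implies $j(q)\subseteq g^*$.
So $j$ extends to an elementary embedding $V[g]\to M[g^*]$, given by
$j(\tau[g])=j(\tau)[g^*]$.

In $M[g^*]$ the group $j(A)$ is $j(\kappa)$-free, so its subgroup $B$
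generated by $D$ is free. It remains free in the larger model $V[g^*]$,
where $j\rest\theta$ embeds $A$ in $B$. Thus $A$ is free in $V[g^*]$,
and by Lemma~\ref{ccc} it is free in $V[g]$. \fin

\end{document}
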